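\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mt}[1]{\mathrm{#1}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Two cases of the maximal subgroup problem for the Monster, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dietrich, Lee, and Popiel finished the classification of the maximal subgroups of
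the Monster $\MM$ by treating four possible socles with extensive computer searches.
We replace the searches for $\PSL_2(8)$ and $\PSL_2(16)$ by arguments that can be
checked by hand, and so reprove, at full strength, that neither group is the socle
of a maximal subgroup of $\MM$. The main tool is a group $3^6{:}2\mt{M}_{12}$ that
centralises a subgroup $\mt{S}_3$ of $\MM$, and whose orbits on $2^{1+24}$ can be
read from the ternary Golay code. This falls short of a new proof of the whole
classification: the socles $\PSL_2(13)$ and $\PSU_3(4)$, and the removal of
$\PSL_2(59)$ from the list, are not treated here.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The maximal subgroups of the Monster $\MM$ were determined over some four
decades. The local subgroups are due to Wilson \cite{W88} and to Meierfrankenfeld
and Shpectorov \cite{MS02,M03}, and most non-local cases to Norton, Wilson, and
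Holmes; see the survey \cite{W17}. The last four candidates for the socle of a
maximal subgroup were $\PSL_2(8)$, $\PSL_2(13)$, $\PSL_2(16)$, and $\PSU_3(4)$.
Dietrich, Lee, and Popiel \cite{DLP} showed that the second and fourth occur and
that the other two do not.

Both negative results come from exhaustive searches in $\MM$. For $\PSL_2(8)$, three
subgroups $2^3{:}7$ are each tested against $72030$ involutions; an independent
computer proof is due to Wilson \cite{W23}. For $\PSL_2(16)$, three subgroups
$\mt{A}_5$ are each tested against $3150000$ involutions; see also \cite{DLP16}.
We know of no earlier proof of either result that avoids computing with elements of
$\MM$. Here we give such proofs of the following statements.

\begin{theorem}\label{thm8}
No subgroup of $\MM$ isomorphic to $\PSL_2(8)$ contains $7\mt{B}$-elements.
\end{theorem}

\begin{theorem}\label{thm16}
Let $S<\MM$ be isomorphic to $\PSL_2(16)$ and contain $5\mt{B}$-elements. Then the
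elements of order $3$ in $S$ lie in $3\mt{B}$, and $S$ is centralised by a
$2\mt{A}$-involution.
\end{theorem}

Subgroups containing $7\mt{A}$- or $5\mt{A}$-elements had been dealt with before
\cite{DLP}; see Section~\ref{sec_known}. We therefore recover
\cite[Theorems~1.3 and~1.4]{DLP}.

\begin{theorem}\label{thmmax}
Neither $\PSL_2(8)$ nor $\PSL_2(16)$ is the socle of an almost simple maximal
subgroup of $\MM$.
\end{theorem}

\begin{remark}
These are two of the four cases needed for the classification. We have no proof by
hand of \cite[Theorems~1.1 and~1.2]{DLP}, on $\PSL_2(13){:}2$ and
$\PSU_3(4){:}4$, or of the replacement of $\PSL_2(59)$ by $59{:}29$
\cite{DLP,DLPR}. The complete list of maximal subgroups still depends on the
computations for those groups.
\end{remark}

\begin{remark}
We take as known the facts listed in Section~\ref{sec_prel}. They concern local
subgroups of $\MM$ and of groups involved in it, together with results of Norton and
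Wilson that are also assumed in \cite{DLP}. Some are read from character tables that
were first found by machine. We use no result of \cite{DLP,DLP16,W23}, and we make
no machine calculation.
\end{remark}

The method is as follows. We find a $2\mt{B}$-involution $z$ centralising a Borel
subgroup of $S=\PSL_2(q)$, with the Sylow $2$-subgroup $E$ of the latter inside
$O_2(C_\MM(z))$. We then take $\gen{e,j}\cong\mt{S}_3$ in $S$ with $e\in E$, and
estimate the centraliser of $\gen{e,j,z}$ in two ways. Inside $C_\MM(\gen{e,j})$ it
is seen to be large. Inside $C_\MM(\gen{z,z^j})$ it is seen to be small.

Several ingredients are borrowed. The location of the subgroup $2^3{:}7$ is known
from \cite[Section~2]{W23} and \cite[Section~7]{DLP}; we include a short proof.
Lemma~\ref{lem_fix} is a mild extension of Wilson's argument in
\cite[Lemma~5]{W15}. Producing a centraliser from the absence of long orbits is a
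familiar device, used for instance in \cite[Section~8]{W15}. As in \cite{DLP}, the
$\PSL_2(16)$ case starts from Norton's list of subgroups $\mt{A}_5$. We have not
seen Propositions~\ref{prop_K} and~\ref{prop_w}, or the arguments of
Section~\ref{sec16}, elsewhere.

\section{Preliminaries}\label{sec_prel}

\noindent Names of groups and conjugacy classes follow the Atlas \cite{atlas}, except
that we write $\PSL_d(q)$ for $\mt{L}_d(q)$. The group $\mt{D}_n$ is dihedral of
order $n$. Centralisers $C(\cdot)$ and normalisers $N(\cdot)$ without a subscript
are taken in $\MM$. An elementary abelian $2$-group is \emph{$2\mt{A}$-pure} or
\emph{$2\mt{B}$-pure} if all its involutions lie in that class.

\subsection{Conjugacy classes in the Monster}

The following facts can be found in \cite{atlas,Conway,W88} and
\cite[Tables~5.3 and~5.6.1]{GLS}. The classes of elements of orders $5$ and $7$ are
rational.

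\begin{itemize}
\item[(C1)] A product of two $2\mt{A}$-involutions lies in $1\mt{A}$, $2\mt{A}$,
$2\mt{B}$, $3\mt{A}$, $3\mt{C}$, $4\mt{A}$, $4\mt{B}$, $5\mt{A}$, or $6\mt{A}$. If
the product $g$ has order $5$, then the involutions generate the factor
$\mt{D}_{10}$ of $N(\gen g)=(\mt{D}_{10}\times\mt{HN}).2$, and
$C(g)=\gen g\times\mt{HN}$. A $2\mt{B}$-involution of $\MM$ lying in $\mt{HN}$ has
centraliser $2^{1+8}.(\mt{A}_5\wr2)$ there.

\item[(C2)] Elements of order $9$ cube to $3\mt{B}$. For $g\in3\mt{B}$ we have
$C(g)=3^{1+12}.2\mt{Suz}$ and $N(\gen g)=3^{1+12}.2\mt{Suz}.2$, with $2\mt{Suz}.2$
faithful on $3^{12}$. An outer involution of $\mt{Suz}{:}2$ has centraliser
$\mt{J}_2{:}2$ or $\mt{M}_{12}{:}2$ in $\mt{Suz}$.

\item[(C3)] For $g\in3\mt{C}$ we have $N(\gen g)=\mt{S}_3\times\mt{Th}$. The group
$\mt{Th}$ has $2$-rank $5$, and its elements of orders $2$ and $5$ lie in $2\mt{B}$
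and $5\mt{B}$.

\item[(C4)] For $f\in5\mt{B}$ we have $C(f)=5^{1+6}{:}2\mt{J}_2$. An element $r$ of
order $3$ in $C(f)$ lies in $3\mt{B}$ or $3\mt{C}$, and $fr$ lies in $15\mt{C}$ or
$15\mt{D}$, respectively. In the first case the image of $\gen r$ in $\mt{J}_2$ has
centraliser $3.\mt{A}_6$ and normaliser $3.\PGL_2(9)$, and
$C(fr)=\gen f\times\gen\zeta\times3.\mt{A}_6$ with $\zeta\in2\mt{B}$.

\item[(C5)] For $g\in7\mt{A}$ we have $C(g)=7\times\mt{He}$. An involution inverting
$g$ acts on $\mt{He}$ as an outer automorphism, with centraliser $3.\mt{S}_7$; odd
permutations invert the normal subgroup of order $3$.

\item[(C6)] For $g\in7\mt{B}$ we have $C(g)=7^{1+4}{:}2\mt{A}_7$, where $7^{1+4}$
has exponent $7$ and $2\mt{A}_7$ is faithful on $7^4$. The Sylow $2$-subgroups are
generalised quaternion of order $16$, and the involutions lie in $2\mt{B}$.
\end{itemize}

\subsection{The centraliser of a $2\mt{B}$-involution}

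For $z\in2\mt{B}$ put $\GG_z=C(z)\cong2^{1+24}.\mt{Co}_1$ and $\QQ_z=O_2(\GG_z)$.
Identify $\QQ_z/\gen z$ with $\Lambda_z/2\Lambda_z$, where $\Lambda_z$ is a copy of
the Leech lattice. An element $g\in\GG_z$ of odd order acts on $\Lambda_z$ through
its lift of odd order to $\mt{Co}_0=2.\mt{Co}_1$. If its fixed sublattice has rank
$d>0$, then $C_{\QQ_z}(g)$ is extraspecial of order $2^{1+d}$ and commutes with
$[\QQ_z,g]$. We need the following; see \cite{atlas,Conway,MS02}.

\begin{itemize}
\item[(L1)] For $x,z\in2\mt{B}$, we have $x\in\QQ_z$ if and only if $z\in\QQ_x$. If
this holds and $x\neq z$, then the four-group $\gen{x,z}$ is called
\emph{singular}. In this case $x$ corresponds to one of the $8292375$ coordinate
frames of $\Lambda_z$, with stabiliser $2^{11}{:}\mt{M}_{24}$ in $\mt{Co}_1$.

\item[(L2)] An involution of $\GG_z$ maps to the class $1\mt{A}$, $2\mt{A}$, or
$2\mt{C}$ of $\mt{Co}_1$. Hence its lifts to $\mt{Co}_0$ have order at most $2$.

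\item[(L3)] An element of order $3$ in $\GG_z$ with trace $0$ on $\Lambda_z$ lies in
$3\mt{C}$. The $15\mt{D}$-elements of $\GG_z$ have Frame shape $15^2/3^2$, so $d=0$.
The $15\mt{C}$-elements have Frame shape $1^315^3/3^35^3$ or $1^215^2/3\cdot5$. In
the first case $z$ is the involution $\zeta$ of (C4), and in the second $d=2$.

\item[(L4)] A $5\mt{B}$-element centralises no singular four-group and no
$2\mt{A}$-pure four-group. (The elements of order $5$ in $2^{11}{:}\mt{M}_{24}$ and
in ${}^2\mt{E}_6(2)$ lift to $5\mt{A}$.)

\item[(L5)] There are three classes of $2\mt{B}$-pure four-groups, and $\MM$ is
transitive on the ordered pairs generating groups in each class. Type (a) is
singular. Types (b) and (c) have centralisers of orders $2^{31}|\mt{A}_8|$ and
$2^{24}|\mt{M}_{12}|$. Let $x\in\QQ_z$ correspond to the frame of $(8,0^{23})$. The
$y\in\QQ_z$ with $\gen{x,y}$ of type (b) or (c) are those corresponding to frames
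in the orbit of $(2^8,4^2,0^{14})$ or $(2^{12},4,0^{11})$, respectively, under
$2^{11}{:}\mt{M}_{24}$. These orbits have lengths $759\cdot1920$ and
$1288\cdot2048$. See \cite{MS02}, or the summary in \cite[Section~6]{W15}.
\end{itemize}

\subsection{The maximal $2$-local subgroups}\label{sec_2loc}

A $2\mt{B}$-pure group is \emph{singular} if all its four-subgroups are. By
\cite{MS02,M03}, every $2$-local subgroup of $\MM$ lies in the normaliser of one of
the following:
\begin{itemize}
\item a $2\mt{A}$-involution, a $2\mt{A}$-pure four-group, or a
$2\mt{B}$-involution;
\item a singular four-group, or a singular $2^3$ (with normaliser
$2^{3+6+12+18}.(\PSL_3(2)\times3\mt{S}_6)$);
\item a singular $2^5$ of \emph{type $2$}, or an elementary abelian $2^{10}$ called
an \emph{ark}.
\end{itemize}
For the structure of the last two, see \cite[Sections~4--5]{MS02} and \cite{Sh}.

\begin{itemize}
\item[(A1)] An ark $A$ carries an $N(A)$-invariant non-degenerate quadratic form of
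plus type, whose non-zero singular vectors are the $2\mt{B}$-involutions. For such
a vector $x$ we have $x^\perp=A\cap\QQ_x$. Moreover, $x^\perp/\gen x\cong L/2L$ is
the image of a sublattice $L\cong\sqrt2E_8$ of $\Lambda_x$, which is stabilised by
$N(A)\cap\GG_x$.

\item[(A2)] Let $U$ be a singular $2^5$ of type $2$. Then
$N(U)=2^{5+10+20}.(\mt{S}_3\times\PSL_5(2))$ and $C(U)=2^{5+10+20}.\mt{S}_3$. The
group $U$ is a maximal totally singular subspace of three arks $A_1,A_2,A_3$, which
$N(U)$ permutes through its quotient $\mt{S}_3$. They generate an elementary
abelian group $Z$ of order $2^{15}$ with $C(Z)=Z$. As a module for
$\mt{S}_3\times\PSL_5(2)$ we have $Z/U=\FF_2^2\otimes U^*$, and $A_i/U=a_i\otimes
U^*$ for the three non-zero vectors $a_i\in\FF_2^2$. For $1\neq u\in U$, the three
sublattices of $\Lambda_u$ given by (A1) are mutually orthogonal.
\end{itemize}

\subsection{Known subgroups isomorphic to $\mt{A}_5$, $\PSL_2(8)$, or
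$\PSL_2(16)$}\label{sec_known}

Norton \cite[Table~3]{N98} shows that an $\mt{A}_5<\MM$ containing
$5\mt{B}$-elements either contains $3\mt{B}$-elements and has centraliser $2$ or
$\mt{S}_3$, or contains $3\mt{C}$-elements and has centraliser $\mt{D}_{10}$.

By \cite[Section~5]{N98} and \cite[Table~3]{NW02}, neither a $\PSL_2(8)$ containing
$7\mt{A}$-elements nor a $\PSL_2(16)$ containing $5\mt{A}$-elements is the socle of
a maximal subgroup. The socle of an almost simple maximal subgroup has trivial
centraliser in $\MM$. Hence Theorem~\ref{thmmax} follows from Theorems~\ref{thm8}
and~\ref{thm16}.

We fix notation for $S=\SL_2(q)=\PSL_2(q)$, where $q\in\{8,16\}$. Let $E$ be the
group of upper unitriangular matrices, let $h$ generate the diagonal matrices, and
put
\[
B=E\gen h,\qquad e=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
j=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Then $\gen h$ acts regularly on the involutions of $E$, the involution $j$ inverts
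$h$, the product $ej$ has order $3$, and $S=\gen{E,E^j}$.

\subsection{A fixed-point lemma}

\begin{lemma}\label{lem_fix}
Let $X\gen g$ be a group in which $X$ is a normal elementary abelian $2$-subgroup,
$g\neq1$ has odd order, and $C_X(g^k)=1$ whenever $g^k\neq1$.
\begin{enumerate}
\item[(a)] If $X\gen g$ acts on a vector space of characteristic not $2$ and $g$
fixes no non-zero vector, then $X$ acts trivially.
\item[(b)] Suppose that $X\gen g\leq\GG_z$ stabilises a sublattice $L$ of
$\Lambda_z$ in which $g$ fixes no non-zero vector. Then $X$ acts trivially on
$L/2L$. If $L=\Lambda_z$, then $X\leq\QQ_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group $\gen g$ permutes the non-trivial characters of $X$ in regular orbits.
If $v\neq0$ affords such a character, then its images under $\gen g$ lie in distinct
eigenspaces, so their sum is a non-zero vector fixed by $g$.

(b) Let $\widetilde X\leq\mt{Co}_0$ be the preimage of the image of $X$ in
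$\mt{Co}_1$. It is elementary abelian by (L2), so
$\widetilde X=\gen{-1}\times[\widetilde X,g]$. By (a), $[\widetilde X,g]$ acts
trivially on $L$.
\end{proof}

\section{The centraliser of a subgroup $\mt{S}_3$}

\noindent We use standard properties of the ternary Golay code \cite{CS}. It is the
unique ternary $[12,6,6]$ code, it is self-dual with covering radius $3$, and
puncturing it once gives a perfect code of covering radius $2$. The supports of its
words of weight $6$ are the hexads of a Steiner system $S(5,6,12)$.

\begin{proposition}\label{prop_K}
Suppose that $e\in2\mt{B}$ inverts $\rho\in3\mt{B}$. Then $C(\gen{e,\rho})$ has a
subgroup $K\cong3^6{:}2\mt{M}_{12}$ such that, for every involution $z\in\QQ_e$,
the order of $C_K(z)$ is divisible by $3$ and is at least $48$.
\end{proposition}

\begin{proof}
\emph{Step 1: the group $K$.} Since $e$ inverts the centre of $O_3(C(\rho))$, its
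eigenspaces on $3^{12}$ are totally isotropic, of dimension $6$, and dual to each
other. By (C2), its image in $2\mt{Suz}.2$ is centralised by a perfect central
extension of $\mt{J}_2$ or $\mt{M}_{12}$, which acts faithfully on each eigenspace.
Now $25$ divides $|\mt{J}_2|$ but not $|\GL_6(3)|$, and $\mt{M}_{12}$ has no
non-trivial representation of degree at most $6$ over $\FF_3$. So this group is
$2\mt{M}_{12}$, acting irreducibly, with its central involution acting as $-1$.

By coprime action, $e$ centralises a subgroup $K=3^6.2\mt{M}_{12}$ of $C(\rho)$. Put
$\mathcal C=O_3(K)$ and let $\iota\in K$ be an involution inverting $\mathcal C$.
Then $K_0=C_K(\iota)$ is a complement to $\mathcal C$, of order
$190080=2^7\cdot3^3\cdot5\cdot11$.

\emph{Step 2: the action on $\QQ_e$.} As $O_2(K)=1$, the group $K$ is faithful on
$\QQ_e/\gen e$. Non-trivial irreducible $\FF_2\mathcal C$-modules have dimension
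$2$, so at most $12$ hyperplanes of $\mathcal C$ occur as kernels of constituents.
They are permuted non-trivially by $\mt{M}_{12}$, so there are exactly $12$, and the
action on them is $5$-transitive. Thus $\QQ_e/\gen e$ is an orthogonal sum of twelve
non-degenerate planes. Each is anisotropic, because $\mathcal C$ is transitive on
its non-zero vectors. Their preimages $R_i$, for $i\in\Omega=\{1,\dots,12\}$, are
pairwise commuting quaternion groups.

Let $\omega_i$ generate the group of order $3$ induced by $\mathcal C$ on $R_i$.
This identifies $\mathcal C$ with a $6$-dimensional code in $\FF_3^\Omega$. An
element $k\in K_0$ taking $R_i$ to $R_{i'}$ takes $\omega_i$ to
$\omega_{i'}^{\epsilon_i(k)}$ with $\epsilon_i(k)=\pm1$, so $K_0$ acts monomially. A
word of weight between $1$ and $5$ would force $\dim\mathcal C\geq8$, by
$5$-transitivity. Hence $\mathcal C$ is the Golay code.

In the $i$th plane $\iota$ fixes a unique non-zero vector. Label its image under
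$\omega_i^t$ by $t\in\FF_3$. A vector of $\QQ_e/\gen e$ is now given by its support
$I\subseteq\Omega$ and a label $v\in\FF_3^I$. The group $K_0$ acts monomially on
labels, and $\mathcal C$ acts by translation through its projection $\mathcal C_I$.
The two lifts of the vector to $\QQ_e$ have order at most $2$ precisely when $|I|$
is even.

Call $x\in R_i$ of order $4$ \emph{positive} if $xx^{\omega_i}x^{\omega_i^2}=e$.
Exactly one of $x$ and $xe$ is positive. Positivity is preserved by $\omega_i$, and
is reversed if $\omega_i$ is replaced by $\omega_i^{-1}$ in the definition. For
$k\in K_0$ stabilising $I$, put $\sigma_I(k)=\prod_{i\in I}\epsilon_i(k)$. It
follows that if $z$ has support $I$, then an element of $\mathcal Ck$ fixing
$z\gen e$ centralises $z$ if and only if $\sigma_I(k)=1$. Note that $\sigma_I$ is a
homomorphism on the stabiliser of $I$, and that $\sigma_\Omega=1$ since $K_0$ is
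perfect.

\emph{Step 3: sets of size $4$.} Let $T\subset\Omega$ have size $4$. It lies in four
hexads $T\cup P_a$, where the pairs $P_a$ partition $\Omega\setminus T$. These
support eight words $\pm c_a$. For $a\neq b$, orthogonality forces $c_a$ and $c_b$
to agree in exactly two positions of $T$. So all eight words have the same product
of entries over $T$. The stabiliser of $T$ permutes these words, and therefore
$\sigma_T=1$.

The pointwise stabiliser of $T$ in $K_0$ has order $16$ and induces a regular group
on $\Omega\setminus T$. An element acting trivially on $\FF_3^T$ fixes each $c_a$,
and so each $P_a$. There are at most two such elements. Hence the pointwise
stabiliser induces all eight even sign changes on $\FF_3^T$.

\emph{Step 4: the orbits.} Let $z\neq e$ be an involution of $\QQ_e$, with support
$I$ and label $v$. The stabiliser of $z\gen e$ in $K$ projects onto the stabiliser
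$Y$ in $K_0$ of the pair $(I,v+\mathcal C_I)$, and it contains $C_K(z)$ with index
at most $2$. It suffices to show that $3$ divides $|Y|$, and that either
$|Y|\geq96$, or $|Y|=48$ and $\sigma_I=1$ on $Y$.

Let $|I|\leq6$. The orbit of $I$ has length $66$, $495$, $132$, or $792$. There are
at most three cosets of $\mathcal C_I$, and the zero coset is fixed by the
stabiliser of $I$. So $|Y|\geq120$ and $3$ divides $|Y|$.

Let $|I|=8$. The stabiliser of $I$ has order $384$, and $\sigma_I=1$ by Step~3. It
is transitive on the $16$ vectors of weight $1$. These fall in pairs into the eight
non-zero cosets of $\mathcal C_I$, because the words of weight $2$ in
$\mathcal C_I$ are the restrictions of the $\pm c_a$ for $T=\Omega\setminus I$. So
$|Y|$ is $384$ or $48$.

Let $|I|=10$. The stabiliser of $I$ has order $2880$, and $\mathcal C_I$ has minimum
weight $4$ and covering radius $2$. Its $81$ cosets therefore comprise $1$, $20$,
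and $60$ cosets of minimum weights $0$, $1$, and $2$. The stabiliser of $I$ is
transitive on the $20$ vectors of weight $1$ and, by Step~3, on the $180$ vectors of
weight $2$. So $|Y|$ is $2880$, $144$, or $48$. In the last case, $Y$ has a subgroup
$Y_0$ of order $2880/180=16$ fixing a vector with support $J$ of size $2$. On $Y_0$
we have $\sigma_J=1$, and $\sigma_T=1$ for $T=J\cup(\Omega\setminus I)$. Hence
$\sigma_I=\sigma_\Omega\sigma_T\sigma_J=1$ on $Y_0$. As $|Y:Y_0|=3$, the same holds
on $Y$.

Finally, let $|I|=12$. There are $729$ cosets, so $|Y|>260$. Each coset contains a
vector of weight at most $3$, and such a vector is fixed by an element of order $3$
in the stabiliser of three coordinates.
\end{proof}

We now apply this to $S$, with the notation of Section~\ref{sec_known}.

\begin{proposition}\label{prop_w}
Let $S<\MM$ have its involutions in $2\mt{B}$ and its elements of order $3$ in
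$3\mt{B}$. Suppose that $z\in2\mt{B}$ centralises $h$ and that $E\leq\QQ_z$. Then
$z^j\neq z$. If $zz^j$ has odd order, then $D=C(\gen{z,z^j})$ contains $h$, an
involution $w$ inverting $h$, and a subgroup $H\leq C_D(w)$ such that
\[
w\notin H,\qquad |H|\geq48,\qquad 3\mid|H|,\qquad 7\nmid|H|.
\]
\end{proposition}

\begin{proof}
The involution $z$ centralises $E=[E,h]$, and $z^j$ centralises $h$. If $z^j=z$,
then $S\leq\GG_z$ and $S\cap\QQ_z$ is a non-trivial normal $2$-subgroup of $S$,
which is absurd.

Let $zz^j$ have odd order. Then some involution $m\in\gen{z,z^j}$ interchanges $z$
and $z^j$. So does $j$, and hence $w=jm$ lies in $D$. In particular, $w$ commutes
with $m$, so $w^2=1$. Since $m$ centralises $h$, the element $w$ inverts $h$.

By (L1), $z\in\QQ_e$. Take $K$ as in Proposition~\ref{prop_K} with $\rho=ej$, and
put $H=C_K(z)$. The statements about $|H|$ follow. The group $H$ centralises $e$,
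$j$, and $z$, and therefore also $z^j$, $m$, and $w$. If $w\in H$, then $w$
centralises $e$ and normalises $\gen h$, so it normalises $E$. But $h$ and $h^{-1}$
are not conjugate in $\GL(E)$, because $-1$ is not a power of $2$ modulo $7$ or
$15$.
\end{proof}

\section{Proof of Theorem~\ref{thm8}}

\noindent Suppose that $S\cong\PSL_2(8)$ contains $7\mt{B}$-elements, so that
$h\in7\mt{B}$. Since $j$ inverts $h$, the involutions of $S$ lie in $2\mt{B}$ by
(C1). The elements of order $3$ lie in $3\mt{B}$ by (C2).

\begin{lemma}
There exists $z\in2\mt{B}$ centralising $h$ such that $E\leq\QQ_z$.
\end{lemma}

\begin{proof}
The group $B$ normalises one of the groups listed in Section~\ref{sec_2loc}. By
(C6), $h$ centralises no $2\mt{A}$-involution and no four-group. An element of order
$7$ acting on $2^2$, on $2^5$, or orthogonally on $2^{10}$ has a fixed space of
dimension at least $2$. In the normaliser of a singular $2^3$, the centraliser of an
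element of order $7$ involves $\mt{S}_6$, by coprime action. It therefore involves
$2\times\mt{D}_8$, which is not a section of a generalised quaternion group.

So $B\leq\GG_z$ for some $z\in2\mt{B}$. The rank $d$ of the fixed sublattice of $h$
is a multiple of $6$, and $2^{1+d}$ divides $16$. Hence $d=0$, and
Lemma~\ref{lem_fix}(b) applies.
\end{proof}

The involutions $z$ and $z^j$ lie in $C(h)=7^{1+4}{:}2\mt{A}_7$, and both map to the
unique involution of $2\mt{A}_7$. They are distinct by Proposition~\ref{prop_w}, so
$g=zz^j$ has order $7$. Take $D$, $w$, and $H$ from that proposition, and note that
$D=C_{C(g)}(z)$.

If $g\in7\mt{B}$, then $H$ lies in $C_{C(g)}(w)\cong7\times2\mt{A}_7$, whose only
involution is $w$. So $|H|$ is prime to $14$ and divides $45$. This contradicts
$|H|\geq48$.

If $g\in7\mt{A}$, then $D\cong3.\mt{S}_7$ by (C5). The image of $w$ in $\mt{S}_7$
inverts a $7$-cycle, so it is a product of three disjoint transpositions. Thus $w$
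inverts $O_3(D)$, and $|C_D(w)|=|2\wr\mt{S}_3|=48$. But $H$ is a proper subgroup of
$C_D(w)$, so again $|H|<48$. This proves Theorem~\ref{thm8}. \qed

\section{Intermezzo --- Four-groups of types (b) and (c)}

\noindent The next case needs some information about the non-singular
$2\mt{B}$-pure four-groups. It is close to the analysis in \cite{MS02}; we derive it
from Section~\ref{sec_prel}. For such a group $V$, let
\[
\Sigma(V)=\{z\in2\mt{B}: V\leq\QQ_z\}.
\]
This set is invariant under $N(V)$. If $z\in\Sigma(V)$ and $1\neq x\in V$, then
$\gen{x,z}$ is a singular four-group.

\begin{proposition}\label{prop_V}
Let $V$ be a $2\mt{B}$-pure four-group.
\begin{enumerate}
\item[(i)] If $V$ has type {\rm(c)}, then $|\Sigma(V)|=1$.
\item[(ii)] If $V$ is centralised by a $5\mt{B}$-element, then $V$ has type
{\rm(b)}.
\item[(iii)] If $V$ has type {\rm(b)}, then $N(V)\leq N(U)$ for some singular
$U\cong2^5$ of type $2$. Here $UV$ is an elementary abelian group normalised by
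$C(U)$, and $\Sigma(V)\cup\{1\}$ is a hyperplane of $U$. Every element of order $3$
in $N(V)\setminus C(V)$ lies in $3\mt{C}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V$ have type (b) or (c), and let $n$ be the corresponding orbit length in (L5).
Count the triples $(z,x,y)$ with $z\in2\mt{B}$, with $x,y\in\QQ_z$, and with
$\gen{x,y}$ conjugate to $V$. We obtain
\[
|\MM:C(V)|\cdot|\Sigma(V)|=|\MM:\GG_z|\cdot(2\cdot8292375)\cdot2n.
\]
Since $|\GG_z|=2^{36}\cdot8292375\cdot|\mt{M}_{24}|$, this gives
$|\Sigma(V)|=n|C(V)|/(2^{34}|\mt{M}_{24}|)$. The value is $15$ for type (b) and $1$
for type (c). This proves (i). In types (a) and (c), the group $C(V)$ therefore
centralises a singular four-group, so (ii) follows from (L4).

For (iii) it suffices to treat one group of type (b). Take $U$, $A_i$, and $Z$ as in
(A2). An element of order $3$ in $N(U)$ that permutes the $A_i$ cyclically fixes
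some $u\neq1$ in $U$. It permutes three orthogonal sublattices of rank $8$ in
$\Lambda_u$, so it has trace $0$ and lies in $3\mt{C}$ by (L3).

Let $s\in C(U)$ have order $3$; it is such an element. By the Frattini argument, $s$
commutes with an element $c\in N(U)$ of order $5$, and $c\in5\mt{B}$ by (C3). The
element $c$ fixes a unique non-zero $\varphi\in U^*$. So $V=[C_Z(c),s]$ is a
four-group with $UV/U=\FF_2^2\otimes\varphi$, and it has one involution $x_i$ in
each $A_i$. The $x_i$ are conjugate under $\gen s$, so $V$ is $2\mt{B}$-pure by
(L4). It has type (b) by (ii). Clearly $C(U)$ normalises $UV$. The hyperplane
$\ker\varphi$ is perpendicular to $x_i$ in $A_i$. By (A1) and (L1), its $15$
involutions lie in $\Sigma(V)$, and hence they form this set.

Every non-trivial coset of $U$ in $A_i$ contains $16$ singular vectors. So $V$ has
at most $31\cdot16^2$ conjugates under $N(U)$, and
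\[
|N(U)\cap N(V)|\geq\frac{2^{35}\cdot6\cdot|\PSL_5(2)|}{31\cdot16^2}
=6\cdot2^{31}|\mt{A}_8|\geq|N(V)|.
\]
Thus $N(V)\leq N(U)$. An element of order $3$ permuting the $x_i$ cyclically also
permutes the $A_i$ cyclically, so it lies in $3\mt{C}$.
\end{proof}

\section{Proof of Theorem~\ref{thm16}}\label{sec16}

\noindent Let $S\cong\PSL_2(16)$ contain $5\mt{B}$-elements, and put $f=h^3$ and
$r=h^5$. Then $f\in5\mt{B}$, and the involutions of $S$ lie in $2\mt{B}$ by (C1).
The elements of order $3$ in $S$ are conjugate to $r$, which lies in $3\mt{B}$ or
$3\mt{C}$. Let $A=\SL_2(4)\cong\mt{A}_5$ be the subfield subgroup and put
$V=A\cap E$. Then $V$ is a four-group containing $e$, the element $r\in A$ permutes
its involutions cyclically, $A=\gen{V,j}$, and $E=VV^f$.

\subsection{The class $3\mt{C}$ does not occur}

Assume that $r\in3\mt{C}$, so that $h\in15\mt{D}$.

\begin{lemma}\label{lem_noz}
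The group $B$ centralises no $2\mt{B}$-involution.
\end{lemma}

\begin{proof}
By Section~\ref{sec_known}, some element $c$ of order $5$ centralises $A$. It lies
in $5\mt{B}$ by (C3). Hence $V$ has type (b). Take $U$ from
Proposition~\ref{prop_V}(iii), and put $W=\Sigma(V)\cup\{1\}\cong2^4$. By (L4), $c$
fixes no element of $\Sigma(V)$, so $c$ acts irreducibly on $W$.

Suppose that $B\leq\GG_z$. Then $E\leq\QQ_z$, by (L3) and Lemma~\ref{lem_fix}(b), so
$z\in W$. Now $C_W(r)$ is non-trivial and $c$-invariant. Hence $r$ centralises $W$,
and therefore $U$.

It follows that $U$ and $f$ lie in the factor $\mt{Th}$ of
$N(\gen r)=\mt{S}_3\times\mt{Th}$. Let $t$ be an involution in the factor
$\mt{S}_3$. It centralises $U$, so it normalises $UV$ and $[UV,r]=V$. It centralises
$f$, so it normalises $E=VV^f$. On $E$, both $t$ and $r$ commute with $f$, and $t$
inverts $r$. This is impossible, because the centraliser of $f$ in $\GL_4(2)$ is
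cyclic.
\end{proof}

We now go through the list in Section~\ref{sec_2loc}. By (C3), $r$ centralises no
$2\mt{A}$-involution. It follows that $r$ normalises no ark. Indeed, an orthogonal
sum of five anisotropic planes has minus type, so $r$ would have a non-zero fixed
space on the ark; this is non-degenerate, so it contains a non-singular vector. By
(L4), $f$ normalises no $2\mt{A}$-pure four-group and no singular $2^2$ or $2^3$,
since it would centralise such a group. In view of Lemma~\ref{lem_noz}, the next
result gives the required contradiction.

\begin{lemma}
The group $B$ normalises no singular $2^5$ of type $2$.
\end{lemma}

\begin{proof}
Suppose that $B$ normalises such a group $U$, and take $A_i$ and $Z$ as in (A2). The
arks $A_i$ are permuted cyclically by $r$. Each is normalised by $f$, and hence by
$E=[E,f]$.

By (L4), $f$ acts non-trivially on $U$. So $U=\gen u\times W$, where
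$\gen u=C_U(f)$ and $W=[U,f]\cong2^4$ is irreducible. The element $h$ centralises
$u$, so $E$ does not, by Lemma~\ref{lem_noz}. As $C_U(E)$ is non-trivial and
$f$-invariant, it equals $W$. Thus $y\mapsto[u,y]$ is an isomorphism $E\to W$ of
$\gen h$-modules. In particular, $E\cap Z=1$, and $EW$ is elementary abelian of
order $2^8$ with $EW\cap Z=W$. We shall embed $EW$ in $\mt{Th}$, contradicting (C3).

The group $V_0=[C_Z(f),r]$ is a four-group with one involution $x_i$ in each $A_i$.
It is $2\mt{B}$-pure by (L4). The space $C_{A_i}(f)=\gen{u,x_i}$ is non-degenerate,
so it is a hyperbolic plane with singular vectors $u$ and $x_i$. Moreover,
$W^\perp=W\times\gen{u,x_i}$ in $A_i$. The group $E$ acts on $W^\perp/W$ and fixes
$uW$, so it fixes $x_iW$. Commutation therefore gives an $h$-equivariant bilinear
map $E\times V_0\to W$.

For a suitable primitive $15$th root of unity $\lambda$, the eigenvalues of $h$ on
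both $E$ and $W$ are $\lambda^k$ with $k\in\{1,2,4,8\}$. Those on $V_0$ are
$\lambda^{\pm5}$. Since $k\pm5$ never lies in $\{1,2,4,8\}$ modulo $15$, the
bilinear map is zero. So $E$ centralises each $x_i$.

Now $E\gen f$ lies in $N(A_i)\cap\GG_{x_i}$, and $f$ has no non-zero fixed vector on
$x_i^\perp/\gen{x_i}$. By (A1) and Lemma~\ref{lem_fix}(b), $E$ acts trivially on
$x_i^\perp/\gen{x_i}$ for each $i$.

By coprime action, there is an element $s\in C(U)$ of order $3$ commuting with $f$.
It permutes the $A_i$ cyclically, so it lies in $3\mt{C}$, as in the proof of
Proposition~\ref{prop_V}. It also permutes the $x_i$. Let $y\in E$. Then $y^s$ fixes
each $x_i$ and acts trivially on each $x_i^\perp/\gen{x_i}$. Since $s$ centralises
$U$, the elements $y^s$ and $y$ have the same effect on $u$. So $y^sy^{-1}$ fixes
$u$ and $x_i$, and acts trivially on
$\gen{u,x_i}^\perp\cong x_i^\perp/\gen{x_i}$. It therefore centralises every $A_i$,
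and lies in $C(Z)=Z$.

Hence $s$ normalises the $2$-group $P=EZ$ and centralises $P/Z$. By coprime action,
$[P,s]=[Z,s]$ is a normal complement to $C_P(s)$ in $P$. Also
$EW\cap[Z,s]=W\cap[Z,s]=1$, because $s$ centralises $W$. So $EW$ embeds in
$C_P(s)\leq\mt{Th}$, as required.
\end{proof}

\subsection{The class $3\mt{B}$}

We now have $r\in3\mt{B}$ and $h\in15\mt{C}$. By (C4),
\[
C(h)=\gen f\times\gen\zeta\times J,\qquad J\cong3.\mt{A}_6.
\]
The involution $j$ normalises $C(h)$, so it centralises $\zeta$ and normalises $J$.

\begin{lemma}
There exists $z\in2\mt{B}$ centralising $h$ such that $E\leq\QQ_z$.
\end{lemma}

\begin{proof}
Suppose that $V=\gen{e,y}$ is singular, so that $y\in\QQ_e$. By
Proposition~\ref{prop_K} with $\rho=ej$, the centraliser of $A=\gen{e,j,y}$ has
order at least $48$. This contradicts Section~\ref{sec_known}. By
Proposition~\ref{prop_V}(iii), $V$ does not have type (b) either. So $V$ has type
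(c), and $\Sigma(V)=\{z\}$ for an involution $z$ centralised by $N(V)$.

The conjugates of $z$ under $\gen f$ centralise $E$ and $r$. In particular they lie
in $C(V)$, and so commute with $z$. They therefore generate an elementary abelian
$2$-subgroup $X$ of $C(r)=3^{1+12}.2\mt{Suz}$, normalised by $f$.

The fixed space of $f$ on $3^{12}$ has dimension divisible by $4$. It is zero,
because $3^5$ does not divide $|C(h)|=10800$. By Lemma~\ref{lem_fix}(a), $[X,f]$
acts trivially on $3^{12}$, so $[X,f]=1$ by (C2). Thus $f$ centralises $z$, and
$E=VV^f\leq\QQ_z$.
\end{proof}

By Proposition~\ref{prop_w} we have $z^j\neq z$, so $z\neq\zeta$. By (L3), the group
$P=C_{\QQ_z}(h)$ is extraspecial of order $8$. It centralises $E$, because
$E\leq[\QQ_z,h]$. Its centre is $\gen z$, so $\zeta\notin P$ and $z\in P'\leq J$.
Hence $P$ projects isomorphically onto the unique Sylow $2$-subgroup of
$C_J(z)\cong3\times\mt{D}_8$.

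All involutions of $J$ are conjugate to $z$, so they lie in $2\mt{B}$. The
non-central involutions of $P$ lie in $2\mt{A}$, since otherwise $f$ would
centralise a singular four-group. We conclude that
\begin{equation}\label{eq}
\zeta t\in P\cap2\mt{A}\quad\text{for every involution $t\in C_J(z)$ other than
$z$.}
\end{equation}
By conjugacy in $C(h)$, also $\zeta z\in2\mt{A}$.

The group $N(\gen f)/C(f)$ is cyclic of order $4$, and $|\mt{Out}(\mt{J}_2)|=2$. So
$j$, which inverts $f$, induces an inner automorphism of the quotient $\mt{J}_2$ of
$C(f)$. As $j$ inverts $r$, it follows from (C4) that $j$ acts on
$J/Z(J)\cong\mt{A}_6$ as an element of $\PGL_2(9)\setminus\mt{A}_6$. So does $zj$.
Such elements have order $2$, $8$, or $10$. The dihedral group $\gen{z,z^j}$ meets
$Z(J)$ trivially, and $z^j\neq z$. Hence $g=zz^j=(zj)^2$ has order $4$ or $5$.

Suppose that $g$ has order $5$. It is the product of the $2\mt{A}$-involutions
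$d=\zeta z$ and $d^j$. By (C1), $\gen{d,d^j}$ has centraliser $\mt{HN}$, which
contains $\zeta$. Therefore
\[
D=C(\gen{z,z^j})=C_{C(g)}(d\zeta)=C_{\mt{HN}}(\zeta)\cong2^{1+8}.(\mt{A}_5\wr2).
\]
Take $w$ and $H$ from Proposition~\ref{prop_w}. The images of $r$ and $f$ in
$\mt{A}_5\wr2$ lie in different factors of the base group, and $w$ inverts both. So
the image of $w$ lies in the base group and has an involution in each factor. Hence
$C_D(w)$ is a $2$-group. This contradicts the fact that $3$ divides $|H|$.

So $g$ has order $4$. The involution $t=g^2\in J$ commutes with $z$ and differs from
it, and it is centralised by $j$. By \eqref{eq}, $\zeta t$ is a $2\mt{A}$-involution
in $P$, so it centralises $E$. It also commutes with $j$, and therefore centralises
$\gen{E,E^j}=S$. This proves Theorem~\ref{thm16}. \qed

\begin{thebibliography}{99}

\bibitem{Conway} J. H. Conway, A simple construction for the Fischer--Griess monster
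group, \emph{Invent. Math.} 79 (1985), 513--540.

\bibitem{atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, and R. A.
Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices and
Groups}, 3rd ed., Springer, 1999.

\bibitem{DLPR} H. Dietrich, M. Lee, A. Pisani, and A. Rizzoli, Finding $59{:}29$ in
the Monster, arXiv:2607.28900.

\bibitem{DLP} H. Dietrich, M. Lee, and T. Popiel, The maximal subgroups of the
Monster, \emph{Adv. Math.} 469 (2025), 110214; arXiv:2304.14646.

\bibitem{DLP16} H. Dietrich, M. Lee, and T. Popiel, Indeed, the Monster has no
almost simple maximal subgroup with socle $\PSL_2(16)$, arXiv:2310.03317.

\bibitem{GLS} D. Gorenstein, R. Lyons, and R. Solomon, \emph{The Classification of
the Finite Simple Groups, Number 3}, American Mathematical Society, 1998.

\bibitem{M03} U. Meierfrankenfeld, The maximal $2$-local subgroups of the Monster
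and Baby Monster, II, preprint, Michigan State University, 2003.

\bibitem{MS02} U. Meierfrankenfeld and S. Shpectorov, Maximal $2$-local subgroups of
the Monster and Baby Monster, preprint, Michigan State University, 2002.

\bibitem{N98} S. P. Norton, Anatomy of the Monster: I, in \emph{The Atlas of Finite
Groups: Ten Years On}, Cambridge University Press, 1998, 198--214.

\bibitem{NW02} S. P. Norton and R. A. Wilson, Anatomy of the Monster: II,
\emph{Proc. London Math. Soc.} 84 (2002), 581--598.

\bibitem{Sh} H. Shimakura, An $E_8$-approach to the moonshine vertex operator
algebra, \emph{J. London Math. Soc.} 83 (2011), 493--516; arXiv:1009.4752.

\bibitem{W88} R. A. Wilson, The odd-local subgroups of the Monster, \emph{J.
Austral. Math. Soc. Ser. A} 44 (1988), 1--16.

\bibitem{W15} R. A. Wilson, There is no $\mathrm{Sz}(8)$ in the Monster,
arXiv:1508.04996.

\bibitem{W17} R. A. Wilson, Maximal subgroups of sporadic groups, arXiv:1701.02095.

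\bibitem{W23} R. A. Wilson, On subgroups of the Monster isomorphic to $\PSL_2(8)$,
arXiv:2312.17252.

\end{thebibliography}

\end{document}
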